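\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.6in,9.6in}]{geometry}
\calclayout
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assM}{Assumption M}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Log}{Log}

\title[VAR inference with arbitrary roots]{Uniform Inference for Vector Autoregressive Processes with Arbitrary Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sample covariances of a vector autoregression have so far been approximated uniformly only when the roots approach the unit circle at 1 and the Jordan basis is well conditioned. We remove both restrictions. For every autoregressive matrix, with spectral radius $\rho$, we construct an Ornstein--Uhlenbeck approximation. Over martingale difference errors with $2+\delta$ conditional moments, $0<\delta\le1$, its worst-case error in a smooth metric has exact order $\min\{1,n^{-1}+(\rho-1)_+\}^{\delta/2}$. Uniform approximation is therefore possible if and only if $\rho\le1+o(1)$. As an application, test inversion gives confidence regions of uniformly exact asymptotic level on the whole closed stability region of a VAR($p$).
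\end{abstract}

\maketitle

\section{Introduction}

The law of the least squares estimator in an autoregression changes abruptly near the unit circle. With several roots it also depends on their arguments, their distances from each other, and the Jordan structure. None of this is known in practice, so inference should rest on approximations that hold for all configurations at once.

Limit theory for particular configurations is well developed. Exact unit roots of a scalar AR($p$) are treated in \cite{CW}, nearly unstable roots in \cite{Jeg,MPZ,BC}, and moderate deviations from unity in \cite{PM07}; see \cite{BP} for recent work combining near-unit and explosive roots. For a fixed explosive root, the limit depends on the error distribution \cite{And}. Mikusheva \cite{Mik} obtained uniform results for scalar processes with at most one root near the circle.

The closest work is that of Holberg and Ditlevsen \cite{HD}. Their main theorem approximates the two sample covariances of a VAR(1) by Ornstein--Uhlenbeck functionals, uniformly and without a rate. Their Assumption U.3 confines the eigenvalues to a region that meets the unit circle only at 1, and does so non-tangentially. Their Assumption U.4 requires a uniformly well-conditioned basis in which the persistent part is diagonal. This excludes seasonal roots, higher orders of integration, explosive roots, and nearly parallel persistent eigenvectors.

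Other uniform methods change the estimator. Magdalinos and Petrova \cite{MP} cover any real root of a scalar autoregression by instrumental variables. The local projection results \cite{MOP,GWX} assume that the persistent part of the lag polynomial is a diagonal factor. Finite-sample bounds from system identification \cite{Sim,Tu,ZT} control the size of the least squares error but do not approximate its law.

We make three contributions. First, Theorem \ref{thm:main} gives a joint approximation of the two sample covariances with no assumption on the eigenvalues, eigenvectors or norm of the autoregressive matrix. The errors need not be stationary, and uniform square integrability suffices for convergence. Second, we bound the approximation error and prove a matching lower bound at \emph{every} parameter value. This determines exactly which parameter sets admit a uniform approximation. Third, Theorem \ref{thm:cr} shows that the simulation-based confidence region of \cite{HD}, which goes back to \cite{A93}, is valid for every VAR($p$) with spectral radius at most $1+K/n$.

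The proofs do not use the Jordan form. They start from a doubling inequality for the variance of the process, obtained from the Cayley--Hamilton theorem. It is an elementary relative of Tur\'an's power sum inequalities \cite{Tur}, and Cayley--Hamilton has been applied to marginally stable systems before, for example in \cite{Ghai}. We combine it with Lindeberg replacement for polynomials of small influence \cite{Rot,MOO} and with Gaussian interpolation as in \cite{NPR}.

Section 2 fixes the setting. Section 3 states the approximation theorem and reduces it to lemmas. Section 4 treats inference and Section 5 concludes. The proofs are in the Appendix.

\section{Preliminaries}

\emph{Notation}: $\|\cdot\|$ is the Euclidean, Frobenius or Hilbert--Schmidt norm, and $\|\cdot\|_2$ is the operator norm. Symmetric matrices carry the positive semidefinite order. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the dimension $d$ and may change between occurrences. The same holds for constants implied by $O(\cdot)$.

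\subsection{Uniform convergence of random variables}
As in \cite{HD}, $d_{BL}(X,Y)$ is the supremum of $|\E f(X)-\E f(Y)|$ over 1-Lipschitz $f$ with $|f|\le1$. Let $d_3(X,Y)$ be the supremum over those $f$ that are also $C^3$, with second and third derivatives bounded by 1. Mollifying at scale $h\le1$ gives $d_{BL}\le C(h+h^{-2}d_3)$, so
\begin{equation}\label{eq:metrics}
d_3\le d_{BL}\le Cd_3^{1/3}.
\end{equation}
The two metrics thus define the same notion of uniform convergence.

\subsection{Model}
Let $q\le d$ and $\theta=(\Gamma,R)\in\R^{d\times d}\times\R^{d\times q}$, and put $\Sigma=RR^T$.

\begin{assM}
The $\R^q$-valued sequence $\xi=(\xi_t)$ is adapted to a filtration $(\F_t)$, with $\E(\xi_t|\F_{t-1})=0$ and $\E(\xi_t\xi_t^T|\F_{t-1})=I$. The process is
\[
X_t=\Gamma X_{t-1}+R\xi_t,\qquad X_0=0.
\]
\end{assM}

For $\delta\in(0,1]$, let $\M(\delta,\beta)$ be the class of such $\xi$ with $\E(\|\xi_t\|^{2+\delta}|\F_{t-1})\le\beta$ for all $t$. Necessarily $\beta\ge1$. A class $\M$ of such sequences is \emph{uniformly square integrable} if
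\[
\varepsilon_M:=\sup_{\xi\in\M}\sup_t\E\big(\|\xi_t\|^2\mathbf 1\{\|\xi_t\|>M\}\big)\to0\quad\text{as }M\to\infty.
\]
The standardized errors of \cite{HD} form such a class. We write $g=(g_t)$ for an i.i.d.\ $\mathcal N(0,I_q)$ sequence.

\section{Asymptotic Properties}

Define
\[
S_{XX}=\frac1n\sum_{t=1}^nX_{t-1}X_{t-1}^T,\qquad S_{X\xi}=\frac1n\sum_{t=1}^nX_{t-1}\xi_t^T,\qquad H=\E S_{XX}.
\]
Let $\Theta_n$ be the set of all $\theta$ for which $H$ is nonsingular. For $n\ge2$ it contains every $\theta$ with $\Sigma>0$. For $n>p$ it contains the companion form of every VAR($p$) with nonsingular error covariance. We study
\[
Z=(A,B)=\big(H^{-1/2}S_{XX}H^{-1/2},\ \sqrt n\,H^{-1/2}S_{X\xi}\big),
\]
and write $Z^g=(A^g,B^g)$ for $Z$ when $\xi=g$. With $\rho$ the spectral radius of $\Gamma$, the error will be measured by
\[
\tau=\min\{1,\ n^{-1}+(\rho-1)_+\}.
\]

To construct the approximation, put $\bar\Gamma=H^{-1/2}\Gamma H^{1/2}$, $\bar R=H^{-1/2}R$ and $\gamma=1/(10d)$. Choose any $r\in[1/4,1/2]$ and $\vartheta\in[1,2]$ such that each nonzero eigenvalue $\lambda$ satisfies
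\[
\big||\lambda|-r\big|\ge\gamma,\qquad \big||\arg\lambda|-\vartheta\big|\ge\gamma .
\]
This is possible, since each condition excludes a set of length at most $1/5$. Let $\Pi_0,\Pi_+,\Pi_-$ be the spectral projections of $\bar\Gamma$ for the eigenvalues in
\[
\{|\lambda|<r\},\qquad\{|\lambda|>r,\ |\arg\lambda|<\vartheta\},\qquad\{|\lambda|>r,\ |\arg\lambda|>\vartheta\}.
\]
Define the real matrices $L_\pm=\Log(\pm\bar\Gamma)\Pi_\pm$ and $R_\pm=\bar\Gamma^{-1}\Pi_\pm\bar R$, where the principal logarithm and the inverse are taken on the range of $\Pi_\pm$. Let $W^+,W^-$ be standard $q$-dimensional Brownian motions and $N$ a $d\times q$ standard Gaussian matrix, all independent. Set
\[
J^\pm_t=\sqrt n\int_0^te^{(t-s)nL_\pm}R_\pm\,dW^\pm_s,
\]
\[
\mathcal A=\Pi_0\Pi_0^T+\sum_\pm\int_0^1J^\pm_t(J^\pm_t)^Tdt,\qquad
\mathcal B=\Pi_0N+\sum_\pm\int_0^1J^\pm_t(dW^\pm_t)^T .
\]
The matrix $G=\E\mathcal A$ is nonsingular (Lemma \ref{lem:G}), and we put
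\[
Z^{OU}=\big(G^{-1/2}\mathcal AG^{-1/2},\ G^{-1/2}\mathcal B\big).
\]
If all eigenvalues are in the group $+$, this involves a single Ornstein--Uhlenbeck process, with drift $n\Log\bar\Gamma$. The second process accounts for roots near $-1$.

\begin{theorem}[Uniform approximation of covariance matrices]\label{thm:main}
Let Assumption M hold. There are $c,C,\beta_0>0$, depending only on $d$, such that the following hold for all $n\ge2$, $\theta\in\Theta_n$ and $\delta\in(0,1]$.
\begin{enumerate}
\item[(a)] For every $\xi\in\M(\delta,\beta)$,
\[
d_3(Z,Z^{OU})+d_3(Z,Z^g)\le C\beta^2\tau^{\delta/2}.
\]
\item[(b)] For every random element $Y$ whose law does not depend on $\xi$,
\[
\sup_{\xi\in\M(\delta,\beta_0)}d_3(Z,Y)\ge c\,\tau^{\delta/2}.
\]
\item[(c)] If $\M$ is uniformly square integrable, then $d_{BL}(Z,Z^{OU})+d_{BL}(Z,Z^g)\to0$ as $\tau\to0$, uniformly in $n$, $\theta\in\Theta_n$ and $\xi\in\M$.
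\end{enumerate}
\end{theorem}

In particular, the optimal rate in $d_3$ is $n^{-\delta/2}$ at every $\Gamma$ with $\rho\le1$. By \eqref{eq:metrics}, we also obtain the exact range of uniformity.

\begin{corollary}
Let $\Theta_n'\subset\Theta_n$ be nonempty and $\beta\ge\beta_0$. There exist $Y_{n,\theta}$, with laws not depending on $\xi$, such that
\[
\lim_{n\to\infty}\sup_{\theta\in\Theta_n'}\sup_{\xi\in\M(\delta,\beta)}d_{BL}(Z,Y_{n,\theta})=0
\]
if and only if $\limsup_n\sup_{\theta\in\Theta_n'}\rho\le1$. In that case both $Z^{OU}$ and $Z^g$ can serve as $Y_{n,\theta}$.
\end{corollary}

\begin{remark}
The arXiv version of \cite{HD} uses a diagonal drift with entries $n\log|\lambda_i|$. For complex roots this needs correction, even under the assumptions made there. Take $d=q=2$ and $R=I$, identify $\R^2$ with $\mathbb C$, and let $\Gamma$ be multiplication by $e^{(-1+ib)/n}$. Then $A$ converges in law to a multiple, not depending on $b$, of $\int_0^1J_tJ_t^Tdt$. Here $J_t=e^{ibt}z_t$, and $z$ is the planar Ornstein--Uhlenbeck process with drift $-1$. We have
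\[
2\Big\|\int_0^1J_tJ_t^Tdt\Big\|^2=\Big(\int_0^1|z_t|^2dt\Big)^2+\Big|\int_0^1e^{2ibt}z_t^2dt\Big|^2 .
\]
The last term has mean $2\iint\cos(2b(t-s))(\E z_s\bar z_t)^2ds\,dt$, which is strictly smaller for $b\ne0$ than for $b=0$. So the limit depends on the arguments of the roots.
\end{remark}

Theorem \ref{thm:main} follows from Lemmas \ref{lem:lind}, \ref{lem:ou} and \ref{lem:lower} below, together with \eqref{eq:metrics} and the triangle inequality.

\subsection{The normalizing matrix}
Let $V_t=\E X_tX_t^T=\sum_{j<t}\Gamma^j\Sigma(\Gamma^j)^T$, so that $nH=\sum_{t<n}V_t$. Put $\bar\rho=\max\{1,\rho\}$ and $\tau_0=1/(4d+4)$.

\begin{lemma}\label{lem:double}
For all $\theta$ and all integers $m\ge1$ and $t\ge dm$,
\begin{equation}\label{eq:double}
V_{t+m}\le(1+4^d\bar\rho^{2dm})V_t .
\end{equation}
If $\tau\le\tau_0$, then $V_{n+1}\le C\tau\,nH$.
\end{lemma}

Let $k_j=n^{-1/2}\bar\Gamma^{j-1}\bar R$ for $j\ge1$ and $k_j=0$ for $j\le0$. Then
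\begin{equation}\label{eq:quad}
A=\sum_{t=1}^nY_tY_t^T,\qquad B=\sum_{t=1}^nY_t\xi_t^T,\qquad Y_t=\sum_{s=1}^nk_{t-s}\xi_s .
\end{equation}
Thus $Z$ is a vector of quadratic forms determined by the block matrix $\K=(k_{t-s})_{1\le t,s\le n}$. Its $s$-th block column has squared norm $w_s=\tr((nH)^{-1}V_{n-s})$, and its $s$-th block row has squared norm $w_{n+1-s}$.

\begin{lemma}\label{lem:infl}
For $\theta\in\Theta_n$ we have $\sum_sw_s=d$, $\max_sw_s\le C\tau$ and $\sum_sw_s^2\ge c\tau$.
\end{lemma}

\subsection{Gaussian approximation}
No single error has much influence on $Z$, so the errors can be replaced by Gaussian ones, one at a time.

\begin{lemma}\label{lem:lind}
If $\xi\in\M(\delta,\beta)$, then $d_3(Z,Z^g)\le C\beta^2\tau^{\delta/2}$. Over a uniformly square integrable class, $d_3(Z,Z^g)\to0$ uniformly as $\tau\to0$.
\end{lemma}

\subsection{Ornstein--Uhlenbeck approximation}
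We compare $\K$ with its continuous-time counterpart in operator norm. Stationary components are negligible in that norm, so stationary, local-to-unity and mixed regimes need no separate treatment.

\begin{lemma}\label{lem:ou}
For $\theta\in\Theta_n$ we have $d_3(Z^g,Z^{OU})\le C\sqrt\tau$.
\end{lemma}

\subsection{Sharpness}
Rare large errors already produce a discrepancy of the stated order.

\begin{lemma}\label{lem:lower}
There is $\beta_0$ such that $g\in\M(\delta,\beta_0)$ and, for each $n$, $\delta$ and $\theta\in\Theta_n$, some i.i.d.\ symmetric $\xi\in\M(\delta,\beta_0)$ satisfies $d_3(Z,Z^g)\ge c\tau^{\delta/2}$.
\end{lemma}

\section{Uniform Inference}

Consider the $q$-dimensional VAR($p$)
\[
y_t=\Phi X_{t-1}+\Omega^{1/2}\xi_t,\qquad X_t=(y_t^T,\dots,y_{t-p+1}^T)^T,\qquad X_0=0,
\]
with $\Omega>0$. It satisfies Assumption M with $d=pq$, with $\Gamma$ the companion matrix of $\Phi$, and with $R=(\Omega^{1/2},0)^T$. Let $\hat\Phi$ be the least squares estimator, $\hat\Omega$ the average outer product of the residuals, and
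\[
\hat t^2_\Phi=n\tr\big(\hat\Omega^{-1}(\hat\Phi-\Phi)S_{XX}(\hat\Phi-\Phi)^T\big).
\]
Write $T(Z)=\tr(B^TA^{-1}B)$. Let $\tilde q_\Phi(1-\alpha)$ be the $1-\alpha$ quantile of $T(Z^g)$ at the parameter $(\Phi,\hat\Omega)$, which can be found by simulating a Gaussian VAR. Define
\[
CR(\alpha)=\{\Phi:\hat t^2_\Phi\le\tilde q_\Phi(1-\alpha)\},
\]
with any convention when $S_{XX}$ or $\hat\Omega$ is singular. For $p=1$ this is the region $CR_b$ of \cite{HD}.

To pass from Theorem \ref{thm:main} to coverage probabilities, we need $A^g$ to be invertible and the law of $T(Z^g)$ to be continuous, both uniformly.

\begin{lemma}\label{lem:anti}
Fix $K\ge0$. There is $C=C(d,K)$ such that, whenever $n\ge2d^2$, $\theta\in\Theta_n$ and $\rho\le1+K/n$,
\[
\PP(\det A^g\le h)\le Ch^{1/(2d)},\qquad \sup_x\PP(|T(Z^g)-x|\le h)\le Ch^{1/(2d+3)}\qquad(h>0).
\]
\end{lemma}

\begin{theorem}\label{thm:cr}
Fix $K\ge0$ and a uniformly square integrable class $\M$. As $n\to\infty$, the following hold uniformly over all $\Phi$ with $\rho\le1+K/n$, all $\Omega>0$ and all $\xi\in\M$.
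\begin{enumerate}
\item[(a)] $A^{-1}=O_p(1)$ and $\Omega^{-1/2}(\hat\Phi-\Phi)(nH)^{1/2}=O_p(1)$.
\item[(b)] $\sup_{0<\alpha<1}|\PP(\Phi\in CR(\alpha))-(1-\alpha)|\to0$.
\end{enumerate}
For $\M=\M(\delta,\beta)$, the supremum in (b) is at most $C(d,K,\beta)n^{-\kappa}$ for some $\kappa=\kappa(d,\delta)>0$.
\end{theorem}

\begin{remark}
The range of $\rho$ in (a) cannot be enlarged. Take $d=q=2$, $R=I$ and $\Gamma=\rho I$ with $n(\rho-1)\to\infty$. A unit vector $v\perp X_n$ satisfies $v^TX_t=-\sum_{t<s\le n}\rho^{t-s}v^T\xi_s$. Hence the smallest eigenvalue of $A$ has mean at most $2/(n^{-1}\sum_{t<n}\rho^{2t}-1)$, which tends to 0. This is the degeneracy of common explosive roots studied in \cite{PM13}.
\end{remark}

\section{Conclusion}

The order of the worst-case approximation error depends on the autoregressive matrix only through $(\rho-1)_+$. In particular, Assumptions U.3 and U.4 of \cite{HD} can be replaced by $\rho\le1$, both for the approximation theorem and for the simulation-based confidence region.

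Some questions remain open. Our rate is sharp in $d_3$, but in $d_{BL}$ we only place the worst-case error between the orders $\tau^{\delta/2}$ and $\tau^{\delta/6}$. The exponent $\kappa$ and the dependence of the constants on $d$ have not been optimized. Finally, Theorem \ref{thm:main} covers mildly explosive roots, whereas Theorem \ref{thm:cr} does not.

\appendix

\section{Proofs}

\subsection{The normalizing matrix}

\begin{proof}[Proof of Lemma \ref{lem:double}]
The Cayley--Hamilton theorem for $\Gamma^m$ gives $\Gamma^{dm}=\sum_{i<d}a_i\Gamma^{im}$ with $|a_i|\le\binom di\bar\rho^{dm}$. By Cauchy--Schwarz, for $v\in\R^d$ and $0\le j<m$,
\[
\|v^T\Gamma^{t+j}R\|^2\le4^d\bar\rho^{2dm}\sum_{i<d}\|v^T\Gamma^{t-dm+im+j}R\|^2 .
\]
As $i$ and $j$ vary, the exponents on the right are distinct and lie in $[0,t)$. Summing over $j$ proves \eqref{eq:double}.

If $\tau\le\tau_0$, take $m=\lfloor((d+1)\tau)^{-1}\rfloor\ge c/\tau$. Then $n-m\ge dm$ and $\bar\rho^{2dm}\le e^2$. Two applications of \eqref{eq:double} give $V_{n+1}\le V_{n+m}\le CV_{n-m}$. Since $V_t$ increases with $t$, we also have $mV_{n-m}\le nH$.
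\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:infl}]
The first claim follows from $nH=\sum_{t<n}V_t$. The second follows from Lemma \ref{lem:double} if $\tau\le\tau_0$, and from the first claim otherwise. Cauchy--Schwarz gives $\sum w_s^2\ge d^2/n$, which proves the third claim if $\rho\le1$.

If $\rho>1$, let $v$ be a left eigenvector for an eigenvalue of modulus $\rho$, and put $\pi_s=v^*V_{n-s}v/(nv^*Hv)$. Then $\pi_s\le w_s$ and $\sum\pi_s=1$. Since $v^*V_tv=\|v^*R\|^2\sum_{j<t}\rho^{2j}$, we have $\pi_{s+1}\le\rho^{-2}\pi_s$. With $m=\lceil1/\log\rho\rceil$, it follows that $\sum_{s>m}\pi_s\le e^{-2}$. Therefore $\sum w_s^2\ge(1-e^{-2})^2/m\ge c\min\{1,\rho-1\}$.
\end{proof}

\subsection{Gaussian approximation}

\begin{proof}[Proof of Lemma \ref{lem:lind}]
Take $g$ independent of all $\F_t$. Fix $s$, and let $\zeta_u=\xi_u$ for $u<s$ and $\zeta_u=g_u$ for $u>s$. Evaluated at these errors, with $x$ in position $s$, the pair \eqref{eq:quad} has the form
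\[
F_s+\Lambda_sx+Q_s(x).
\]
Here $F_s$ and the linear map $\Lambda_s$ depend only on $(\zeta_u)_{u\ne s}$. The quadratic map $Q_s$ is deterministic, with $\|Q_s(x)\|\le w_s\|x\|^2$.

Moreover, $\Lambda_s=\sum_{u\ne s}\Lambda_{su}(\zeta_u)$ for deterministic linear maps $\Lambda_{su}$. By \eqref{eq:quad} and Cauchy--Schwarz,
\[
\|\Lambda_{su}\|\le C\big(\sqrt{w_sw_u}+\|k_{s-u}\|+\|k_{u-s}\|\big).
\]
Hence $\sum_u\|\Lambda_{su}\|^2\le C\bar w_s$, where $\bar w_s=w_s+w_{n+1-s}$. Note that $\sum\bar w_s=2d$ and $\max\bar w_s\le C\tau$.

Let $f$ be a test function for $d_3$ and put $\psi(a)=\min\{a^2,a^3\}$. Expanding first in $z$ and then in $y$ gives
\begin{multline*}
\big|f(F+y+z)-f(F)-\nabla f(F)(y+z)-\tfrac12\nabla^2f(F)[y,y]\big|\\
\le C\big(\min\{\|z\|,\|z\|^2\}+\|z\|\min\{1,\|y\|\}+\psi(\|y\|)\big)\le C\psi(\|y\|+\|z\|^{1/2}).
\end{multline*}
Apply this with $F=F_s$, $y=\Lambda_sx$ and $z=Q_s(x)$. Given $\F_{s-1}$ and $(g_u)_{u>s}$, the vectors $\xi_s$ and $g_s$ have the same first two moments. The subtracted terms therefore have the same expectation for $x=\xi_s$ and $x=g_s$. Telescoping over $s$ yields
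\begin{equation}\label{eq:lind}
d_3(Z,Z^g)\le C\sum_{s=1}^n\E\big[\psi(\ell_s\|\xi_s\|)+\psi(\ell_s\|g_s\|)\big],\qquad \ell_s=\|\Lambda_s\|+\sqrt{w_s}.
\end{equation}

For martingale differences $D_u$ and $2\le a\le4$, the inequalities of Burkholder and Minkowski give
\[
\E\Big\|\sum_uD_u\Big\|^a\le C\Big(\sum_u(\E\|D_u\|^a)^{2/a}\Big)^{a/2}.
\]
If $\xi\in\M(\delta,\beta)$, it follows that $\E\ell_s^{2+\delta}\le C\beta\bar w_s^{1+\delta/2}$. Using $\psi(a)\le a^{2+\delta}$ and conditioning as above, we bound \eqref{eq:lind} by $C\beta^2\sum\bar w_s^{1+\delta/2}\le C\beta^2\tau^{\delta/2}$.

Now let $\M$ be uniformly square integrable. We may assume $g\in\M$. Truncate each $\zeta_u$ at level $M$ and centre both parts conditionally. This splits $\Lambda_s$ into a part with fourth moment at most $CM^4\bar w_s^2$ and a part with second moment at most $C\varepsilon_M\bar w_s$. So the variables $\bar\ell_s^{\,2}=\ell_s^2/\bar w_s$ are uniformly integrable over all $s,n,\theta,\xi$; indices with $\bar w_s=0$ contribute nothing. For any $M,M'$,
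\[
\E\psi(\ell_s\|\xi_s\|)\le\bar w_s\Big(q\,\E\big[\bar\ell_s^{\,2}\mathbf 1\{\bar\ell_s>M\}\big]+M^2\varepsilon_{M'}+C(MM')^3\sqrt\tau\Big),
\]
and the same bound holds for $g_s$. Insert this in \eqref{eq:lind}, and let $\tau\to0$, then $M'\to\infty$, then $M\to\infty$.
\end{proof}

\subsection{Ornstein--Uhlenbeck approximation}

We first compare Gaussian quadratic forms. Let $W$ be an isonormal Gaussian process on a real separable Hilbert space. For a Hilbert--Schmidt operator $M$, let $I_2(M)$ be the double Wiener--It\^o integral of its kernel. In finite dimensions, $I_2(M)=\langle W,MW\rangle-\tr M$. It depends only on the symmetric part of $M$, and $\Cov(I_2(M),I_2(M'))=2\tr(MM')$ for symmetric $M,M'$.

\begin{lemma}\label{lem:chaos}
Let $F=\mu+(I_2(M_i))_i+\zeta$ and $F'=\mu+(I_2(M_i'))_i+\zeta'$ be random vectors of dimension at most $2d^2$. Suppose that $\mu$ is constant, that $\|M_i\|,\|M_i'\|\le1$, and that $\zeta,\zeta'$ are centred Gaussian vectors independent of $W$. Then
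\[
d_3(F,F')\le C\big(\|\Cov F-\Cov F'\|+\max_i\|M_i-M_i'\|_2\big).
\]
\end{lemma}

\begin{proof}
Symmetrizing or compressing the operators does not increase the norms involved. By $L^2$ approximation, we may thus assume that they are symmetric and that the space is finite dimensional. Put $D_i=M_i'-M_i$ and $M_{s,i}=M_i+sD_i$. Let $\zeta''$ be centred Gaussian with the covariance of $(I_2(D_i))_i$, and take $W,\zeta,\zeta',\zeta''$ independent. Define
\[
F_s=\mu+(I_2(M_{s,i}))_i+\sqrt{1-s}\,\zeta+\sqrt s\,\zeta'+\sqrt{s(1-s)}\,\zeta''.
\]
The last term is chosen so that $\Cov F_s=(1-s)\Cov F+s\Cov F'$. We differentiate in $s\in(0,1)$ and integrate by parts, using $\E[\phi(W)I_2(D)]=\E\tr(D\nabla^2\phi(W))$. This gives
\[
\frac d{ds}\E f(F_s)=\frac12\sum_{i,j}\E\partial_{ij}f(F_s)\,\frac d{ds}(\Cov F_s)_{ij}
+4\sum_{i,j,l}\E\big[\partial_{ijl}f(F_s)\langle M_{s,j}W,D_iM_{s,l}W\rangle\big].
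\]
Since $\E\|M_{s,j}W\|^2\le1$, the second sum is at most $C\max_i\|D_i\|_2$ in absolute value. Integrate over $s$.
\end{proof}

Lemma \ref{lem:ou} is trivial for $\tau>\tau_0$, so assume $\tau\le\tau_0$. For the rest of this subsection we replace $X_t$ by $H^{-1/2}X_t$. Then $H=I$, $\Gamma=\bar\Gamma$ and $R=\bar R$. Averaging $V_{t+1}=\Gamma V_t\Gamma^T+\Sigma$ over $0\le t<n$ and using Lemma \ref{lem:double}, we get
\begin{equation}\label{eq:lyap}
\Gamma\Gamma^T+RR^T=I+\Delta,\qquad\Delta=V_n/n,\qquad\|\Delta\|\le C\tau .
\end{equation}
In particular, $\Gamma$ and $R$ are bounded in these coordinates.

Put $\vartheta_+=\vartheta$ and $\vartheta_-=\pi-\vartheta$, so that $\vartheta_\pm\le\pi-1$. The spectrum of $\Gamma$ lies in the disjoint union $\mathcal D$ of
\[
\mathcal D_0=\{|\lambda|\le r-\tfrac\gamma2\},\qquad
\mathcal D_\pm=\{r+\tfrac\gamma2\le|\lambda|\le\tfrac54,\ |\arg(\pm\lambda)|\le\vartheta_\pm-\tfrac\gamma2\},
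\]
at distance at least $c$ from $\partial\mathcal D$. For $\lambda\in\partial\mathcal D$, Cayley--Hamilton expresses $(\lambda-\Gamma)^{-1}$ as a polynomial in $\Gamma$ of degree less than $d$ with bounded coefficients. Cauchy's formula therefore gives, for $f$ holomorphic near $\mathcal D$,
\begin{equation}\label{eq:calc1}
\|f(\Gamma)\|\le C\sup_{\mathcal D}|f|.
\end{equation}
For $F(\lambda,\mu)$ holomorphic near $\mathcal D^2$, let $F\{S\}$ denote $F$ of the commuting maps $S\mapsto\Gamma S$ and $S\mapsto S\Gamma^T$, applied to the matrix $S$. In the same way,
\begin{equation}\label{eq:calc2}
F\{S\}=\sum_{j,l<d}a_{jl}\Gamma^jS(\Gamma^T)^l,\qquad|a_{jl}|\le C\sup_{\mathcal D^2}|F|.
\end{equation}

Let $\mathcal H=L^2(\R)\oplus L^2(\R)$, with summands labelled $\pm$. Let $\mathcal C:\ell^2(\mathbb Z)^q\to\ell^2(\mathbb Z)^d$ be convolution with $k_j\mathbf 1\{j\le n\}$. Let $\mathcal C':\mathcal H^q\to\mathcal H^d$ act on the summand $\pm$ as convolution with $n^{-1/2}e^{sL_\pm}R_\pm\mathbf 1\{0<s\le n\}$. Let $P$ and $P'$ be multiplication by the indicators of $\{1,\dots,n\}$ and $[0,n]$. Then $\K=P\mathcal CP$, and we set $\K'=P'\mathcal C'P'$. Operators on $\ell^2(\mathbb Z)$ or $\mathcal H$ act coordinatewise on vectors, and matrices act pointwise in time.

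\begin{lemma}\label{lem:op}
There is an isometry $U:\ell^2(\mathbb Z)\to\mathcal H$ with $\|U\K U^*-\K'\|_2\le C\sqrt\tau$.
\end{lemma}

\begin{proof}
\emph{The isometry.} We use a two-band version of Meyer's scaling function \cite{Mey}. Choose smooth even real functions $\chi_\pm$ that equal 1 on $\mathcal I_\pm=\{|\omega|\le\vartheta_\pm-\gamma/4\}$, vanish for $|\omega|\ge\vartheta_\pm+\gamma/4$, and satisfy
\[
\chi_+(\omega)^2+\chi_-(\pi-\omega)^2=1\qquad(0\le\omega\le\pi).
\]
They can be chosen with derivatives up to order three bounded by $C$. The functions $\phi_\pm$ with Fourier transforms $\chi_\pm$ are then real, with $|\phi_\pm(u)|\le C(1+|u|)^{-3}$. Define
\[
(Ux)_\pm(u)=\sum_t(\pm1)^tx_t\phi_\pm(u-t).
\]
Write $\hat x(\omega)=\sum_tx_te^{-i\omega t}$, $\omega_+=\omega$ and $\omega_-=\omega+\pi$. The Fourier transform of $(Ux)_\pm$ is $\chi_\pm(\omega)\hat x(\omega_\pm)$, so $U$ is an isometry by Plancherel's theorem. Its range contains every $y$ with $\hat y_\pm$ supported in $\mathcal I_\pm$. Hence $\hat y_\pm$ vanishes on $\mathcal I_\pm$ for every $y$ in the range of $I-UU^*$.

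\emph{The symbols.} Let $E_\pm(\omega)=n^{-1/2}(I-e^{-i\omega n}(\pm\Gamma)^n)R$. By Lemma \ref{lem:double},
\[
\|E_\pm(\omega)\|\le2(\tr V_{n+1}/n)^{1/2}\le C\sqrt\tau .
\]
For all but finitely many $\omega$ in any bounded interval, the symbols $\hat k$ of $\mathcal C$ and $\hat k_\pm$ of $\mathcal C'$ satisfy
\[
\hat k(\omega_\pm)=(\pm e^{i\omega}-\Gamma)^{-1}E_\pm(\omega),\qquad
\hat k_\pm(\omega)=(i\omega-L_\pm)^{-1}\Gamma^{-1}\Pi_\pm E_\pm(\omega).
\]
Thus $\hat k(\omega_\pm)-\hat k_\pm(\omega)=f_\omega(\Gamma)E_\pm(\omega)$. Here $f_\omega(\lambda)=(\pm e^{i\omega}-\lambda)^{-1}$ on $\mathcal D_0\cup\mathcal D_\mp$, while on $\mathcal D_\pm$,
\[
f_\omega(\lambda)=\frac1\lambda\Big(\frac1{e^z-1}-\frac1z\Big),\qquad z=i\omega-\Log(\pm\lambda).
\]
Let $\omega$ be in the support of $\chi_\pm$. Then $\pm e^{i\omega}$ is at distance at least $c$ from $\mathcal D_0\cup\mathcal D_\mp$. On $\mathcal D_\pm$, the variable $z$ is bounded, $|\operatorname{Im}z|\le2\pi-2$, and the singularity at $z=0$ is removable. So $|f_\omega|\le C$ on $\mathcal D$, and \eqref{eq:calc1} gives $\|U\mathcal C-\mathcal C'U\|_2\le C\sqrt\tau$.

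For $\omega\notin\mathcal I_\pm$ we have $|z|\ge\gamma/4$ on $\mathcal D_\pm$, so $\|\hat k_\pm(\omega)\|\le C\sqrt\tau$ by \eqref{eq:calc1}. Hence $\|\mathcal C'(I-UU^*)\|_2\le C\sqrt\tau$. Together, the two bounds give
\begin{equation}\label{eq:conv}
\|U\mathcal CU^*-\mathcal C'\|_2\le C\sqrt\tau .
\end{equation}

\emph{The endpoints.} Put $\mathcal E=UP-P'U$, and let $(e_t)$ be the standard basis of $\ell^2(\mathbb Z)$. The decay of $\phi_\pm$ gives $\|\mathcal Ee_t\|\le C(1+\min\{|t|,|n-t|\})^{-2}$, so $\sum_t\|\mathcal Ee_t\|\le C$. Each block row and block column of $\mathcal C$ has norm $(\tr\Delta)^{1/2}\le C\sqrt\tau$. Therefore $\|\mathcal E\mathcal C\|_2+\|\mathcal C\mathcal E^*\|_2\le C\sqrt\tau$. The lemma now follows from \eqref{eq:conv} and the identity
\[
U\K U^*=P'U\mathcal CU^*P'+\mathcal E\mathcal CPU^*+P'U\mathcal C\mathcal E^*.\qedhere
\]
\end{proof}

The matrix $G$ need not be close to $I$. The next lemma shows that the difference only affects directions in which $\K$ is small.

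\begin{lemma}\label{lem:G}
The matrix $G$ is nonsingular for every $\theta\in\Theta_n$. If $\tau\le\tau_0$, then $G\ge cI$ and $\|(G-I)\K\|_2\le C\sqrt\tau$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} We have $G=\Pi_0\Pi_0^T+G_++G_-$, where
\[
G_\pm=\frac1n\int_0^n(n-s)e^{sL_\pm}R_\pm R_\pm^Te^{sL_\pm^T}ds .
\]
Fix $v\in\R^d$ and let $y(s)=v^Te^{sL_\pm}R_\pm$. Each coordinate of $y$ solves a monic linear differential equation of order $d$ with constant coefficients bounded by $C$. The integral of the square of a solution over $[0,1]$ is a positive definite quadratic form in its Cauchy data at 1, and this form is continuous in the coefficients. By compactness, $\|y(j+1)\|^2\le C\int_j^{j+1}\|y\|^2$. Since $\|y(j+1)\|=\|v^T\Pi_\pm\Gamma^jR\|$ and $H=I$,
\[
v^T\Pi_\pm\Pi_\pm^Tv=\frac1n\sum_{j=0}^{n-2}(n-1-j)\|y(j+1)\|^2\le Cv^TG_\pm v .
\]
Thus $I\le3\sum_a\Pi_a\Pi_a^T\le CG$. For $\tau>\tau_0$ the same argument applies with $C$ depending on $\rho$.

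\emph{The form of $G-I$.} We have $I=H=h(\lambda\mu)\{\Sigma\}$, where
\[
h(x)=\frac{x^n-1-n(x-1)}{n(x-1)^2}.
\]
On $\mathcal D_\pm^2$ put $z=\Log(\pm\lambda)+\Log(\pm\mu)$, so that $e^z=\lambda\mu$ and $|\operatorname{Im}z|\le2\pi-2$. Then $G_\pm$ is obtained from $\Sigma$ by the function that vanishes off $\mathcal D_\pm^2$ and there equals
\[
e^{-z}\,\frac{e^{nz}-1-nz}{nz^2}=e^{-z}\Big(\frac{e^z-1}z\Big)^2h(e^z)+e^{-z}\,\frac{e^z-1-z}{z^2}.
\]
It follows that $G-I=F_1\{I-\Gamma\Gamma^T\}+F_2\{\Sigma\}$, with $F_1$ and $F_2$ as follows. On $\mathcal D_0^2$ both vanish. On $\mathcal D_a\times\mathcal D_b$ with $a\ne b$, where $|1-\lambda\mu|\ge c$, we take $F_1=-(1-\lambda\mu)^{-1}$ and $F_2=0$. On $\mathcal D_\pm^2$,
\[
F_1=\frac{e^{-z}(e^z-1)^2z^{-2}-1}{1-e^z},\qquad F_2=e^{-z}\,\frac{e^z-1-z}{z^2}.
\]
The singularities at $z=0$ are removable, so $|F_1|,|F_2|\le C$. By \eqref{eq:lyap} and \eqref{eq:calc2},
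\begin{equation}\label{eq:GI}
G-I=\sum_{j,l<d}a_{jl}\Gamma^jRR^T(\Gamma^T)^l+O(\tau),\qquad|a_{jl}|\le C.
\end{equation}

\emph{An energy estimate.} Let $u\in\R^{nq}$ with $\|u\|=1$, and put $y_0=0$ and $y_t=\Gamma y_{t-1}+Ru_t$. Then $(\K u)_t=n^{-1/2}y_{t-1}$, so $\sum_{t<n}\|y_t\|^2\le nd$. Expanding the squares and using \eqref{eq:lyap},
\[
\|y_{t-1}-\Gamma^Ty_t\|^2+\|u_t-R^Ty_t\|^2=\|y_{t-1}\|^2-\|y_t\|^2+\|u_t\|^2+y_t^T\Delta y_t .
\]
The sum over $1\le t<n$ is at most $1+Cn\tau\le Cn\tau$. Hence $\sum_{t<n}\|R^Ty_t\|^2\le Cn\tau$. Now write $\Gamma^Ty_t=y_{t-1}+(\Gamma^Ty_t-y_{t-1})$. Induction on $l$ gives $\sum_{t<n}\|R^T(\Gamma^T)^ly_t\|^2\le Cn\tau$ for $l<d$. That is, $\|R^T(\Gamma^T)^l\K\|_2\le C\sqrt\tau$. Combine this with \eqref{eq:GI} and $\|\K\|_2\le\sqrt d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ou}]
Put $\mathcal P=U\K U^*$ and $\mathcal Q=G^{-1/2}\K'$. Since $G^{-1/2}-I=-G^{-1/2}(I+G^{1/2})^{-1}(G-I)$, Lemmas \ref{lem:op} and \ref{lem:G} give
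\[
\eta:=\|\mathcal P-\mathcal Q\|_2\le C\sqrt\tau .
\]
Let $\mathcal P_i,\mathcal Q_i:\mathcal H^q\to\mathcal H$ be the $i$-th output coordinates. They have Hilbert--Schmidt norm at most 1, because $\E A^g=I$ and $\sum_\pm G_\pm\le G$. Let $\iota_a:\mathcal H\to\mathcal H^q$ be the $a$-th inclusion.

Take $W$ isonormal on $\mathcal H^q$ and realize the errors as $g_{t,a}=W(\iota_aUe_t)$. By \eqref{eq:quad},
\[
A^g_{ij}=\delta_{ij}+I_2(\mathcal P_i^*\mathcal P_j),\qquad B^g_{ia}=I_2(\iota_a\mathcal P_i).
\]
After rescaling time from $[0,1]$ to $[0,n]$, the same formulas with $\mathcal Q$ represent $Z^{OU}$, except that $G^{-1/2}\Pi_0N$ is added to the second component.

Corresponding operators in the two representations differ by at most $2\eta$ in operator norm. By the It\^o isometry, both second components have identity covariance. Every other covariance involves an entry of the first component. For such an entry, $\|\mathcal P_i^*\mathcal P_j-\mathcal Q_i^*\mathcal Q_j\|\le2\eta$ in Hilbert--Schmidt norm, and $\mathcal Q_i^*\mathcal Q_j$ has trace norm at most 1. These covariances therefore differ by at most $C\eta$. Lemma \ref{lem:chaos} completes the proof.
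\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $b_t$ be i.i.d.\ Bernoulli variables with mean $\pi_0=\tau^{1+\delta/2}/2$, independent of $g$. Put $\nu_t=1+(b_t-\pi_0)/\tau$ and $\xi_t=\sqrt{\nu_t}\,g_t$. Then
\[
\tfrac12\le\nu_t\le2/\tau,\qquad\E\nu_t=1,\qquad\E\nu_t^{1+\delta/2}\le3,\qquad\operatorname{Var}\nu_t\ge\tfrac14\tau^{\delta/2-1}.
\]
So $\xi$ and $g$ lie in $\M(\delta,\beta_0)$ for $\beta_0=3(1+\E\|g_1\|^3)$. Since $\tr A\ge0$, a constant multiple of $e^{-\tr A}$ extends to a test function for $d_3$. With $\K_s$ the $s$-th block column of $\K$,
\[
\E(e^{-\tr A}|\nu)=\det\Big(I+2\sum_s\nu_s\K_s\K_s^T\Big)^{-1/2}.
\]

We replace the constants 1 by the variables $\nu_s$ one at a time. At step $s$, put $\nu_u'=\nu_u$ for $u<s$ and $\nu_u'=1$ for $u>s$, and let $Q=I+2\sum_{u\ne s}\nu_u'\K_u\K_u^T$. As a function of the $s$-th variable, the determinant expression is
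\[
\varphi(x)=(\det Q)^{-1/2}\prod_{a=1}^q(1+x\mu_a)^{-1/2},
\]
where the $\mu_a\ge0$ are the eigenvalues of $2\K_s^TQ^{-1}\K_s$. This function is convex, so the step does not decrease the conditional expectation given $\nu'$.

By Markov's inequality, $\sum_{u\ne s}\nu_u'w_u\le2d$ with probability at least $1/2$. On this event $\det Q\le e^{4d}$ and $Q\le(1+4d)I$, so $cw_s\le\sum_a\mu_a\le2w_s\le C\tau$. Hence, on $[0,2/\tau]$,
\[
\varphi''(x)\ge\frac{\varphi(x)}4\Big(\sum_a\frac{\mu_a}{1+x\mu_a}\Big)^2\ge cw_s^2 .
\]
Step $s$ thus increases the expectation by at least $cw_s^2\operatorname{Var}\nu_s$. Summing over $s$ and using Lemma \ref{lem:infl},
\[
\E e^{-\tr A}-\E e^{-\tr A^g}\ge c\tau^{\delta/2-1}\sum_sw_s^2\ge c\tau^{\delta/2}.\qedhere
\]
\end{proof}

\section{Confidence Regions}

In this appendix, constants may also depend on $K$. We use the Carbery--Wright inequality \cite[Theorem 8]{CaW}: a nonzero polynomial $P$ of degree at most $k$ in a standard Gaussian vector satisfies
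\begin{equation}\label{eq:cw}
\PP(|P|\le h\,\E|P|)\le C_0kh^{1/k},
\end{equation}
with $C_0$ absolute. Block arguments and \eqref{eq:cw} were used to bound sample covariances from below in \cite{Sim,Tu}.

\begin{proof}[Proof of Lemma \ref{lem:anti}]
We take $\xi=g$, drop the superscript, and use coordinates in which $H=I$. Note that $\tr A/d$ and $A_{11}$ are convex combinations of $\chi^2_1$ variables, and that $\E\|B\|^2=dq$. In particular, $\E\det A\le C$.

\emph{The determinant.} Let $m=\lfloor n/(2d^2)\rfloor$ and $l=dm$, so that $l\ge n/(4d)$. At most $4d^2$ applications of \eqref{eq:double} give $I\le V_n\le CV_l$. By the Cauchy--Binet formula,
\[
\det A=n^{-d}\sum_{0\le t_1<\dots<t_d<n}\det(X_{t_1},\dots,X_{t_d})^2 .
\]
Consider the $l^d$ terms with $(2i-1)l\le t_i<2il$, and put $t_0=0$. Given the past up to $t_{i-1}$, the vector $X_{t_i}$ has covariance at least $V_l\ge cI$. Its squared distance from the span of $X_{t_1},\dots,X_{t_{i-1}}$ therefore has conditional mean at least $c$. The squared determinant is the product of these squared distances, so each term has mean at least $c^d$. Thus $\E\det A\ge c$, and \eqref{eq:cw} gives the first bound.

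\emph{The statistic.} The variable $P_x=(T(Z)-x)\det A$ is a polynomial in $g$ of degree at most $2d+2$. We claim that $\E|P_x|\ge c$ for all admissible $n,\theta$ and all $x$.

Suppose instead that $\E|P_x|\to0$ along a sequence. By the first bound, $T(Z)-x\to0$ in probability and $T(Z)$ is tight. Along a subsequence, $x\to x_\infty$ and $Z$ converges in law to some $(A^\infty,B^\infty)$. Almost surely, $A^\infty>0$ and $T(A^\infty,B^\infty)=x_\infty$. Put $a=A^\infty_{11}>0$ and $b=B^\infty_{11}$. Then $b^2\le x_\infty a$ by Cauchy--Schwarz.

Since $Y_t$ in \eqref{eq:quad} is predictable, $\E\exp(\lambda B_{11}-\lambda^2A_{11}/2)=1$ for all real $\lambda$. Using this at $4\lambda$ together with Cauchy--Schwarz, we get, for $|\lambda|\le1/4$,
\[
\E\exp(2\lambda B_{11}-\lambda^2A_{11})\le\big(\E e^{6\lambda^2A_{11}}\big)^{1/2}\le(1-12\lambda^2)^{-1/4}.
\]
By uniform integrability, $\phi(\lambda):=\E\exp(\lambda b-\lambda^2a/2)$ equals 1 for $|\lambda|\le1/4$. In the sector $|\arg\lambda|<\pi/4$, the real part of the exponent is at most $x_\infty(\operatorname{Re}\lambda)^2/(2\operatorname{Re}\lambda^2)$. So $\phi$ is holomorphic there, and hence identically 1. But dominated convergence gives $\phi(\lambda)\to0$ as $\lambda\to+\infty$. This contradiction proves the claim.

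By the claim and \eqref{eq:cw},
\[
\PP(|T(Z)-x|\le h)\le\PP(\det A>M)+\PP(|P_x|\le Mh)\le C/M+C(Mh)^{1/(2d+2)}.
\]
Take $M=h^{-1/(2d+3)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cr}]
Let $S_{\xi\xi}=n^{-1}\sum_t\xi_t\xi_t^T$ and $\hat S=S_{\xi\xi}-B^TA^{-1}B/n$. Direct computation gives
\[
\Omega^{-1/2}(\hat\Phi-\Phi)(nH)^{1/2}=B^TA^{-1},\qquad\hat\Omega=\Omega^{1/2}\hat S\Omega^{1/2},\qquad\hat t^2_\Phi=\tr(\hat S^{-1}B^TA^{-1}B).
\]
Put
\[
\eta=d_{BL}(Z,Z^g)+\E\|S_{\xi\xi}-I\|+n^{-1}.
\]
Truncation gives $\E\|S_{\xi\xi}-I\|\le C(M^2n^{-1/2}+\varepsilon_M)$ for every $M$. So $\eta\to0$ uniformly, by Theorem \ref{thm:main}. For $\M(\delta,\beta)$ we have $\varepsilon_M\le\beta M^{-\delta}$, and $\eta$ decays like a power of $n$. It remains to prove (a) and to bound the error in (b) by a power of $\eta$. Below, $\kappa$ denotes positive exponents depending only on $d$.

By Kantorovich--Rubinstein duality for the metric $\min\{2,\|x-y\|\}$, we can construct $Z^g$ on an extension of the probability space so that $\E\min\{2,\|Z-Z^g\|\}\le\eta$. Since $\|(A^g)^{-1}\|\le C\|A^g\|^{d-1}/\det A^g$, Lemma \ref{lem:anti} shows that
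\[
\PP\big(\max\{\|A^g\|,\|B^g\|,\|(A^g)^{-1}\|\}>M\big)\le CM^{-\kappa}.
\]
Together with the coupling, this proves (a).

Take $M=\eta^{-1/24}$ with $\eta$ small. Outside an event of probability $C\eta^\kappa$, the three norms above are at most $M$, and $\|Z-Z^g\|+\|S_{\xi\xi}-I\|\le\sqrt\eta$. Then $\|A^{-1}\|\le2M$, and
\begin{equation}\label{eq:pert}
|T(Z)-T(Z^g)|+\|\hat S-I\|+|\hat t^2_\Phi-T(Z^g)|\le CM^6\sqrt\eta=C\eta^{1/4}.
\end{equation}

Next we control the critical value. Let $\Psi$ be the distribution function of $T(Z^g)$. It is uniformly H\"older continuous by Lemma \ref{lem:anti}. For a deterministic $S>0$, let $\Psi_S$ be the corresponding distribution function when $\Omega$ is replaced by $\Omega^{1/2}S\Omega^{1/2}$. The statistic $T$ is invariant under linear changes of the regressors and under rotations of $g$. Hence $\Psi_S$ is the distribution function of $T(Z^S)$, where $Z^S$ is given by \eqref{eq:quad} with errors $g$ and with $k_jS^{1/2}$ in place of $k_j$.

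If $\|S-I\|\le C\eta^{1/4}$, then $\E\|Z^S-Z^g\|\le C\eta^{1/4}$, by Cauchy--Schwarz for the first component and by orthogonality of martingale differences for the second. The argument leading to \eqref{eq:pert}, applied to $Z^S$, and the H\"older continuity of $\Psi$ then give $\sup_x|\Psi_S(x)-\Psi(x)|\le C\eta^\kappa$.

Finally, $\tilde q_\Phi(1-\alpha)$ is the $1-\alpha$ quantile of $\Psi_{\hat S}$. So, outside an event of probability $C\eta^\kappa$,
\[
|\Psi(\tilde q_\Phi(1-\alpha))-(1-\alpha)|+|\Psi(\hat t^2_\Phi)-\Psi(T(Z^g))|\le C\eta^\kappa\quad\text{for all }\alpha .
\]
The variable $\Psi(T(Z^g))$ is uniform on $[0,1]$. It follows that $|\PP(\Phi\in CR(\alpha))-(1-\alpha)|\le C\eta^\kappa$.
\end{proof}

\end{document}
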